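\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\alg}{\textsc{alg}\xspace}
\newcommand{\SNN}{\textsc{snn}\xspace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nn}{nn}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\OPT}{OPT}

\title{Tight Bounds for the Online Broadcast\\ Range-Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online broadcast range-assignment problem, points $p_0,\ldots,p_{n-1}$ of a metric space
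are revealed in order. An algorithm may increase the range $r(p_i)$ of a point but never
decrease it, and it must keep every revealed point reachable from~$p_0$. It pays
$\sum_i r(p_i)^\alpha$, where $\alpha>1$ is a constant. De~Berg, Markovic and Umboh gave an
$O(4^\alpha\log n)$-competitive algorithm and asked whether a constant ratio is possible.

We show that it is not, and we determine the optimal ratio. We prove the following.
\begin{itemize}
\item In general metric spaces there is a randomized algorithm with competitive ratio
      $O(2^\alpha(\log\log n+\alpha\log 2\alpha))$. For every fixed $\alpha>1$ the optimal
      randomized ratio is $(2^\alpha+o(1))\ln\ln n$, and the optimal deterministic ratio is
      $\Theta(\log n)$.
\item In $\Reals^d$ with $1<\alpha<d$, the optimal ratio is $\Theta(\log\log n)$ with
      randomization and $\Theta(\log n)$ without.
\item In $\Reals^d$ with $\alpha\geq d$, a simple deterministic strategy has constant ratio.
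      In the plane it is 12-competitive for all $\alpha\geq 2$; the bound of De~Berg~\etal for
      $\alpha=2$ was~36.
\end{itemize}
The randomized algorithm also gives the optimal ratio $O(\log\log n)$ for online sum-radii
clustering in general metric spaces.
\end{abstract}

\section{Introduction}
A device in a wireless network can reach more devices by transmitting at a higher power, but its
energy use grows faster than its range. To broadcast a message from a source it is therefore
often cheaper to relay the message over several hops. The broadcast range-assignment problem asks
for the cheapest ranges that let the message reach everybody. We study this problem when the
devices join the network over time and ranges, once granted, stay in place.

The formal model is as follows. The input is a sequence $P=p_0,\ldots,p_{n-1}$ of distinct points
in a metric space, and $p_0$ is the \emph{source}. Under a range assignment~$r$, the point $p_i$
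\emph{covers} $p_j$ if $\dist(p_i,p_j)\leq r(p_i)$. When $p_j$ arrives we learn its distances to
the earlier points. We may then increase ranges, after which $p_j$ must be covered by some $p_i$
with $i<j$. Since ranges never decrease, this is the same as requiring that the covering relation
contains a broadcast tree rooted at $p_0$ at all times. The \emph{cost} is
$\sum_i r(p_i)^\alpha$, where $\alpha>1$ is the \emph{distance-power gradient}. By $\OPT$ we
denote the minimum cost of an assignment in which each point other than $p_0$ is covered by an
earlier point. An algorithm is \emph{$c$-competitive} on inputs of at most $n$ points if on each
such input its expected cost is at most $c\cdot\OPT+a$, where $a$ does not depend on the input.
Thus randomized algorithms face an oblivious adversary. Their assignment must be valid for all
outcomes of the random choices.

The static version of the problem has a long history. In particular, Amb\"uhl~\cite{Ambuhl} proved
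that in the plane the minimum spanning tree gives a 6-approximation for $\alpha\geq2$. The online
version is due to De~Berg, Markovic and Umboh~\cite{BMU}. They obtained ratio~2 on the line. In
the plane they obtained ratio~36 for $\alpha=2$, and for $\alpha>2$ a constant that decreases to
about~12.94 as $\alpha$ grows. For general metric spaces they gave a deterministic
$O(4^\alpha\log n)$-competitive algorithm. Their lower bound for arbitrary algorithms is a constant,
and they named the existence of an $O(1)$-competitive algorithm as the main open question in
the metric setting. Carmi, Katz and Tomer~\cite{CKT} report improvements to some of the results
in~\cite{BMU}; the full text of their paper was not available to us, so our numerical comparisons
are with~\cite{BMU}. De~Berg, Sadhukhan and Spieksma~\cite{BSS} consider a different model, in which
a few ranges may be changed arbitrarily after each insertion or deletion.

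Two other online problems are closely related to our work. For the \emph{parking-permit problem}
with $K$ permit types, Meyerson~\cite{Meyerson} showed that the optimal ratio is $\Theta(K)$ for
deterministic and $\Theta(\log K)$ for randomized algorithms. Coester and Turoczy~\cite{CT}
recently sharpened the randomized lower bound to $\ln K+\ln\ln K+o(1)$. In \emph{online sum-radii
clustering}, arriving points must be covered by balls, each costing a fixed amount plus its radius.
Fotakis and Koutris~\cite{FK} connected this problem to parking permits. They proved that its
deterministic ratio is $\Theta(\log n)$ and that its randomized ratio lies between
$\Omega(\log\log n)$ and $O(\log n)$. They also reached $O(\log\log n)$, but only for the
fractional relaxation.

\paragraph{Our contribution.}
Our main result (Theorem~\ref{th:main}) is that for every fixed $\alpha>1$, the optimal competitive
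ratio of a randomized algorithm in general metric spaces is
\[
(2^\alpha+o(1))\ln\ln n .
\]
This improves the dependence on $n$ in~\cite{BMU} exponentially, and it answers the open question
in the negative. We also show that randomization is needed for any asymptotic improvement in~$n$.
In $\Reals^d$, a constant ratio turns out to be possible exactly when $\alpha\geq d$.
Table~\ref{table:results} lists the bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l|l|l}
space & gradient & algorithms & upper bound in~\cite{BMU} & this paper \\ \hline
$\Reals^2$ & $\alpha=2$ & deterministic & 36 & at most 12 \\
           & $\alpha>2$ & deterministic & $\approx 12.94$ or more & at most 12 \\ \hline
$\Reals^d$, $d\geq 3$ & $\alpha\geq d$ & deterministic & $O(\log n)$ & at most $2\cdot 3^d$ \\ \hline
$\Reals^d$, $d\geq 2$ & $1<\alpha<d$ & deterministic & $O(\log n)$ & $\Theta(\log n)$ \\
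           &              & randomized & $O(\log n)$ & $\Theta(\log\log n)$ \\ \hline
general    & $\alpha>1$ & deterministic & $O(4^\alpha\log n)$ & $\Theta(\log n)$ \\
           &            & randomized & $O(4^\alpha\log n)$ & $(2^\alpha+o(1))\ln\ln n$
\end{tabular}
\caption{Competitive ratios for fixed $\alpha$ and $d$. The upper bound in the entries
$\Theta(\log n)$ is the one from~\cite{BMU}.}
\label{table:results}
\end{table}

The lower bounds start from Meyerson's adversaries, as do those of Fotakis and Koutris. In our problem
a distant new point is expensive for the optimal solution as well. We get around this by first
presenting a dense \emph{scaffold}, which is almost free because $\alpha>1$. To gain the factor
$2^\alpha$ we hide the centers that the optimal solution needs among many useless ones.

The randomized algorithm uses the multiplicative updates known from fractional online
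covering~\cite{AAABN,FK,Meyerson}. The usual online rounding of a fractional cover loses a factor
$\log n$, which would undo the whole gain. We therefore do not round. Instead we maintain the
events in which balls are selected explicitly, as subsets of $[0,1)$, and we let the true
probability that a point is near a selected center drive the updates. A selected ball is paid for
only if no much larger ball has been selected nearby, which makes the costs over all scales
telescope.

\paragraph{Notation.}
We write $r_j(p_i)$ for the range of $p_i$ once $p_j$ has been handled. Ranges start at~0, and to
\emph{raise} a range to $\rho$ is to replace it by the maximum of its current value and~$\rho$.
For $j\geq1$, let $\nn(p_j)$ be a point closest to $p_j$ among $p_0,\ldots,p_{j-1}$, and let
$\delta_j:=\dist(p_j,\nn(p_j))$. In upper-bound proofs we fix an optimal assignment~$r^*$ and assign
each $p_j$ with $j\geq1$ to an earlier point that covers it under~$r^*$. The \emph{cluster} $Q_i$
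consists of the indices of the points assigned to~$p_i$. Thus
$\delta_j\leq\dist(p_i,p_j)\leq r^*(p_i)$ for all $j\in Q_i$.

The algorithms in~\cite{BMU} change at most one range per arrival. Any algorithm, including ours,
can be given this property at no extra cost. We simulate the algorithm, and when $p_j$ arrives
uncovered we pick an earlier point $p_i$ that covers it in the simulation and raise the range of
$p_i$ to $\dist(p_i,p_j)$. The actual ranges then never exceed the simulated ones.

\section{Online range-assignment in $\Reals^d$}
\label{se:euclid}
We first study a game that underlies all our lower bounds. We then embed the game in $\Reals^d$ for
$\alpha<d$, and finally we give a constant upper bound for $\alpha\geq d$.

\subsection{A permit game on trees}
\label{se:game}
Let $\lambda\geq2$ be an integer, and put $\beta:=\lambda^\alpha>2$ and
$\gamma:=\beta/(\beta-1)<2$. Let $K\geq1$, $g\geq1$ and $b\geq\max\{g,2\beta\}$ be integers, and let
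$T$ be the complete $b$-ary tree of height~$K$, whose leaves have height~0. A \emph{$k$-permit} is
the set of all leaves below some collection of at most $g$ nodes of height~$k$. Its price
is~$\beta^k$. An adversary requests leaves, possibly with repetitions. Whenever the requested leaf
lies in none of the player's permits, the player buys one permit containing it. There are no other
purchases.

For $g=1$ this is a tree version of the parking-permit problem, and the next lemma is a variant of
the deterministic lower bounds in~\cite{FK,Meyerson}. Call a node \emph{touched} if its subtree
contains a requested leaf. Let $N_k$ be the number of touched nodes of height~$k$, and let
$V_k:=\beta^kN_k$.

\begin{lemma}\label{le:det-game}
Let $g=1$. For every deterministic player there is a non-empty request sequence on which the player
pays at least $\frac{K+1}{4}\min_k V_k$.
\end{lemma}
\begin{proof}
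The adversary scans the leaves from left to right and requests each leaf that is not yet in a
permit. Thus every request causes a purchase. Let $A_k$ be the number of $k$-permits bought.

Consider a touched node $\nu$ of height~$k$, and suppose that the last request below $\nu$ causes
the purchase of an $i$-permit. At most $\sum_{i\geq k}A_i$ nodes $\nu$ have $i\geq k$. If $i<k$, then
at no time during the scan of the subtree of $\nu$ does the player hold a permit containing that
entire subtree. Hence the leftmost leaf below each child of $\nu$ is requested, and all $b$ children
are touched. Setting $N_{-1}=V_{-1}=0$, we obtain $N_k\leq\sum_{i\geq k}A_i+N_{k-1}/b$. Since
$b\geq2\beta$, this gives $V_k-V_{k-1}/2\leq\beta^k\sum_{i\geq k}A_i$. Summing over $k$ yields
\[
\frac12\sum_{k=0}^KV_k\;\leq\;\sum_{i=0}^KA_i\sum_{k=0}^i\beta^k\;\leq\;2\sum_{i=0}^KA_i\beta^i .
\qedhere
\]
\end{proof}

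Against randomized players we generate the requests by a branching process. As in~\cite{Meyerson},
the number of subproblems is geometrically distributed. We place the subproblems at random and
allow them to coincide, so that $b$ can be a constant.

A \emph{particle} sits at a node of $T$ and has the height of that node. We start with one particle
at the root. A particle of height~0 requests its leaf. A particle of positive height creates a
child particle at a uniformly random child of its node, and this child is processed recursively.
The particle then stops with probability $1/\beta$, and otherwise it repeats. All choices are
independent. The number $G\geq1$ of children of a particle therefore satisfies
$\Pr[G>i]=(1-1/\beta)^i$ for integers $i\geq0$, and $\Ex[G]=\beta$. A particle of height $k$ leads to
$\beta^k$ requests in expectation.

A \emph{cover} is a set of particles of positive height such that every request descends from one
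of them. A particle of height $k$ has weight~$\beta^k$. Let $Z_K$ be the minimum total weight of a
cover.

\begin{lemma}\label{le:rand-game}
The random request sequence has the following properties.
\begin{enumerate}
\item[(i)] Every deterministic player pays at least $\beta^K/(1+2g\beta/b)$ in expectation.
\item[(ii)] For fixed $\beta$ and $K\to\infty$ we have $\Ex[Z_K]\leq(\gamma+o(1))\,\beta^K/\ln K$,
            regardless of $b$ and~$g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Condition on the history of the process up to a request at which the player buys a
$k$-permit~$U$. We bound the expected number of requests in $U$ from this moment on, counting the
current one and counting repetitions. For $1\leq i\leq K$, the ancestor of height $i$ of the current
particle creates $\beta-1$ further children in expectation. These lead to $(\beta-1)\beta^{i-1}$
requests in expectation. Given the numbers of children of all future particles, each such request is
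uniformly distributed over the leaves below the node of that ancestor. For $i>k$ it thus lies in $U$
with probability at most $g\,b^{k-i}$. The expected number of requests in $U$ is therefore at most
\[
1+\sum_{i=1}^k(\beta-1)\beta^{i-1}+g\sum_{i>k}\beta^ib^{k-i}\;\leq\;\beta^k(1+2g\beta/b).
\]
Every request lies in a permit bought at that request or earlier. Summing over all purchases, the
expected number of requests, which is $\beta^K$, is at most $1+2g\beta/b$ times the expected payment.

(ii) Let $z_k:=\Ex[Z_k]/\beta^k$, so that $z_1=1$. For $k\geq2$, the variable $Z_k$ is the minimum of
$\beta^k$ and a sum of $G$ independent copies of $Z_{k-1}$. Write $z:=z_{k-1}>0$ and
$i:=\lceil\beta/z\rceil$. Applying Jensen's inequality conditionally on~$G$, we get
\[
z_k\;\leq\;\Ex\big[\min\{1,Gz/\beta\}\big]\;\leq\;z-\frac z\beta\,\Ex\big[\max\{G-i,0\}\big]
\;=\;z\big(1-(1-1/\beta)^i\big).
\]
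Since $(1-1/\beta)^\beta\geq e^{-\gamma}$ and $1-1/\beta\geq1/2$, we have
$(1-1/\beta)^i\geq\frac12e^{-\gamma/z}$. The sequence $(z_k)$ is decreasing, and so
\[
z_K\leq\exp\Big(-\frac{K-1}{2}\,e^{-\gamma/z_K}\Big).
\]
Let $K$ be large and suppose that $z_K\geq\gamma/(\ln K-2\ln\ln K)$. Then
$e^{-\gamma/z_K}\geq(\ln K)^2/K$ and hence $z_K\leq\exp(-(\ln K)^2/4)$, which contradicts the
supposition.
\end{proof}

Next we transfer the game to range assignments. A \emph{realization} of the game with
\emph{spacing} $\sigma>0$ is a finite metric space that consists of the leaves of $T$ and a further
sequence of points, the \emph{scaffold}, and that satisfies the following conditions.
\begin{enumerate}
\item[(R1)] The input consisting of the scaffold alone has $\OPT\leq1$.
\item[(R2)] Every leaf has distance at least $\sigma$ to every other point.
\item[(R3)] For every point $x$ and every $0\leq k<K$, there is a $k$-permit $U(x,k)$ containing all
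            leaves at distance less than $\sigma\lambda^{k+1}$ from~$x$.
\end{enumerate}
A request sequence defines an input: first the scaffold, and then the requested leaves in the order
of their first request.

\begin{lemma}\label{le:transfer}
Fix a realization with spacing~$\sigma$. For every deterministic online algorithm \alg there is a
deterministic player such that, on every request sequence, the cost of \alg is at least
$\sigma^\alpha/\gamma$ times the payment of the player.
\end{lemma}
\begin{proof}
Let $U(x,K)$ be the set of all leaves. The player simulates \alg. If a requested leaf $q$ is in none
of its permits, then $q$ is requested for the first time, and \alg covers it by an earlier
point~$x$. Let $k\leq K$ be the largest integer with $\sigma\lambda^k\leq\dist(x,q)$. Then $k\geq0$
by~(R2) and $q\in U(x,k)$ by~(R3). The player buys $U(x,k)$.

No pair $(x,k)$ is used twice. If $k$ is the largest value used with~$x$, then the purchases made
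for $x$ cost at most $\sum_{i=0}^k\beta^i\leq\gamma\beta^k$, while \alg pays at least
$\sigma^\alpha\beta^k$ for the range of~$x$.
\end{proof}

Two standard remarks complete the set-up. First, a randomized algorithm is a distribution over
deterministic ones. By Lemmas~\ref{le:rand-game}(i) and~\ref{le:transfer}, its expected cost on the
random input is therefore at least
\begin{equation}\label{eq:alg-lb}
\frac{\sigma^\alpha\beta^K}{\gamma\,(1+2g\beta/b)} .
\end{equation}
Second, we may ignore the additive constant $a$ in the definition of competitiveness. Running an
algorithm on the input scaled up by a factor~$t$, and scaling its ranges back, replaces $a$ by
$a/t^\alpha$. This can be made arbitrarily small, whereas $\OPT\geq\sigma^\alpha$ on every input that
contains a leaf.

\subsection{Universal lower bounds when $\alpha<d$}
When $\alpha<d$, a cube has room for so many well-separated smaller cubes that covering them one by
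one costs more than covering the whole cube. This lets us meet the condition $b\geq2\beta$.

\begin{theorem}\label{th:euclid-lb}
Let $d$ and $\alpha$ be fixed, with $1<\alpha<d$. In $\Reals^d$, every deterministic online algorithm
has competitive ratio $\Omega(\log n)$, and every randomized online algorithm has competitive ratio
$\Omega(\log\log n)$.
\end{theorem}
\begin{proof}
Fix an integer $m\geq 2$ with $m^d\geq2(2m)^\alpha$. Let $\lambda:=2m$, $b:=m^d$, $g:=1$ and
$\sigma:=1/(2\lambda)$. Label the children of each node of $T$ by the vectors in
$\{0,\ldots,m-1\}^d$. If the path from the root to a leaf has labels $v_{K-1},\ldots,v_0$, we place
the leaf at the integer point $2\sum_{i=0}^{K-1}\lambda^iv_i$.

We have $2(m-1)\sum_{i<k}\lambda^i\leq\lambda^k-1$. Hence the leaves below a node of height $k$ lie
in a cube $q+[0,\lambda^k-1]^d$, where $q$ is one of these leaves. Now take two leaves with different
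ancestors of height~$k$, and let $i\geq k$ be the largest index at which their labels differ. In some
coordinate they differ by at least $2\lambda^i-(\lambda^i-1)>\lambda^k=2\sigma\lambda^{k+1}$. This
implies~(R3), for any point $x\in\Reals^d$.

For the scaffold, take a path of axis-parallel unit steps that visits each point of the grid
$\{\frac12,\frac32,\ldots,\lambda^K-\frac12\}^d$ once. Its length is less than
$\Lambda:=\lambda^{Kd}$. Subdivide it into pieces of length $1/t$, where
$t:=\lceil\Lambda^{1/(\alpha-1)}\rceil$, and present the endpoints of the pieces in order along the
path. Letting each point cover its successor costs at most $\Lambda t^{1-\alpha}\leq1$, so (R1)
holds. As $d\geq2$, every scaffold point has a coordinate in $\mathbb{Z}+\frac12$, so (R2) holds as
well. The realization has $2^{O(K)}$ points. Given~$n$, we can thus choose $K=\Theta(\log n)$ such
that it has at most $n$ points.

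The leaves in the cube $q+[0,\lambda^k-1]^d$ can be covered from the scaffold point
$q+(\frac12,\ldots,\frac12)$ at cost $d^{\alpha/2}\beta^k$. Therefore
\[
\OPT\leq1+d^{\alpha/2}\min_kV_k=O\big(\min_kV_k\big)
\]
on every non-empty request sequence, and Lemmas~\ref{le:det-game} and~\ref{le:transfer} give the
deterministic bound $\Omega(K)$. For the random input we get, in the same way and using
Lemma~\ref{le:rand-game}(ii), that
$\Ex[\OPT]\leq1+d^{\alpha/2}\,\Ex[Z_K]=O(\beta^K/\log K)$. Comparing this with~\eqref{eq:alg-lb} gives
the randomized bound $\Omega(\log K)$.
\end{proof}

Both bounds are tight, by~\cite{BMU} and by Theorem~\ref{th:upper} below.

\subsection{An upper bound when $\alpha\geq d$}
Consider the following strategy, which we call \textsc{Symmetric Nearest-Neighbor} (\SNN). If $p_j$
is already covered when it arrives, do nothing. Otherwise raise the ranges of both $\nn(p_j)$ and
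$p_j$ to~$\delta_j$.

The strategy of~\cite{BMU} with ratio~36 raises the range of $\nn(p_j)$ to $2\delta_j$ instead. The
packing argument below is the one used there; the point is that \SNN achieves the same separation
more cheaply. In the plane we can do better than packing by using a theorem of
Amb\"uhl~\cite{Ambuhl}: \emph{if a finite subset of a disk of radius $\rho$ contains the center of the
disk, then the squared edge lengths of its Euclidean minimum spanning tree sum to at most
$6\rho^2$.}

\begin{theorem}\label{th:snn}
In $\Reals^d$ the strategy \SNN is $(2\cdot3^d)$-competitive for all $\alpha\geq d$. In $\Reals^2$ it
is 12-competitive for all $\alpha\geq2$.
\end{theorem}
\begin{proof}
Let $J$ be the set of indices $j\geq1$ such that $p_j$ arrives uncovered. The cost of \SNN is at most
$2\sum_{j\in J}\delta_j^\alpha$. For $j,k\in J$ with $j<k$ we have
\begin{equation}\label{eq:sep}
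\dist(p_j,p_k)\geq\max\{\delta_j,\delta_k\},
\end{equation}
because $p_j$ does not cover $p_k$ when $p_k$ arrives, and by the definition of~$\delta_k$.

Fix a non-empty cluster $Q_i$, and let $\rho:=r^*(p_i)$ and $Q:=Q_i\cap J$. Since $\delta_j\leq\rho$
for $j\in Q$, we have $\sum_{j\in Q}\delta_j^\alpha\leq\rho^{\alpha-d}\sum_{j\in Q}\delta_j^d$.
By~\eqref{eq:sep}, the open balls of radius $\delta_j/2$ around the points $p_j$ with $j\in Q$ are
disjoint. They lie in the ball of radius $3\rho/2$ around~$p_i$, so
$\sum_{j\in Q}\delta_j^d\leq3^d\rho^d$.

For $d=2$, take a minimum spanning tree of $\{p_i\}\cup\{p_j:j\in Q\}$ and root it at~$p_i$. The edge
from $p_j$ to its parent has length at least~$\delta_j$, by~\eqref{eq:sep} and because
$\dist(p_i,p_j)\geq\delta_j$. Amb\"uhl's theorem gives $\sum_{j\in Q}\delta_j^2\leq6\rho^2$. Summing
over all clusters proves both claims.
\end{proof}

\section{Online range-assignment in general metric spaces}
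\label{se:metric}
Theorem~\ref{th:euclid-lb} with $d=\lfloor\alpha\rfloor+1$ shows that, for every $\alpha>1$, the
deterministic ratio $O(\log n)$ of~\cite{BMU} is optimal in general metric spaces. In this section we
determine the randomized ratio, including its leading constant.

\subsection{A universal lower bound}
We construct a realization in which every small set of sibling subtrees has a center of its own. The
optimal solution knows which siblings will receive requests, so it pays only for their radius. An
online algorithm cannot predict them, and in effect it pays for their diameter.

\begin{theorem}\label{th:metric-lb}
For every fixed $\alpha>1$, every randomized online algorithm for general metric spaces has
competitive ratio at least $(2^\alpha-o(1))\ln\ln n$ on inputs of at most $n$ points.
\end{theorem}
\begin{proof}
Fix an integer $\lambda\geq2$. Let $b:=K$ and $g:=\lceil2\beta\ln K\rceil$, where $K$ is so large that
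$b\geq\max\{g,2\beta\}$. We use the shortest-path metric of the following graph. For each node of $T$
of height $k\geq1$, and each set $S$ of $g$ of its children, there is a \emph{hub} of height~$k$. It is
joined by an edge of length $\lambda^k$ to every leaf below a node of~$S$. The source is joined to each
hub by a separate path of length $2\lambda^K$, called a \emph{spoke}.

There are at most $K^{K+g}$ hubs, so the spokes have total length at most
$\Lambda:=2\lambda^KK^{K+g}$. We subdivide them into edges of length $1/t$, where
$t:=\lceil\Lambda^{1/(\alpha-1)}\rceil$. The scaffold consists of the source followed by the vertices
of the spokes, each spoke listed from the source up to and including its hub.

We claim that this is a realization with spacing $\sigma=2$. Condition~(R1) holds because
$\Lambda t^{1-\alpha}\leq1$, and (R2) holds because every edge at a leaf has length at least
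$\lambda\geq2$. For~(R3), let $k<K$ and consider a shortest path of length less than $2\lambda^{k+1}$
from $x$ to a leaf. It cannot contain an entire spoke. So $x$ is not the source, and if $x$ is an
interior vertex of a spoke then the path passes through the hub of that spoke. We may therefore assume
that $x$ is a hub or a leaf, in which case the path alternates between hubs and leaves. A hub of height
$i$ in the interior of the path contributes $2\lambda^i$ to its length, and so $i\leq k$. Hence all
leaves on the path have the same ancestor of height~$k$. If $x$ is a leaf or a hub of height at
most~$k$, this ancestor is determined by~$x$. If $x$ is a hub of height $k+1$, it is one of the $g$
nodes defining~$x$. Finally, $x$ cannot be a higher hub, since $\lambda^{k+2}\geq2\lambda^{k+1}$. This
proves the claim.

We have $g\beta/b=o(1)$ as $K\to\infty$. By~\eqref{eq:alg-lb}, any algorithm thus has expected cost at
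least $(2^\alpha/\gamma-o(1))\beta^K$ on the random input.

To bound $\OPT$, take a cover of weight~$Z_K$. The requests descending from a particle of height $k$
with $G$ children can be covered by giving range $\lambda^k$ to at most
$\lceil G/g\rceil=1+\lfloor(G-1)/g\rfloor$ hubs. Since $(1-1/\beta)^g\leq K^{-2}$,
\[
\Ex\big[\lfloor(G-1)/g\rfloor\big]=\sum_{i\geq1}(1-1/\beta)^{ig}\leq2K^{-2}.
\]
The first hub of each particle in the cover is paid for by~$Z_K$. We bound the cost of the additional
hubs by summing over \emph{all} particles of positive height. There are $\beta^{K-k}$ particles of
height $k$ in expectation, so by Lemma~\ref{le:rand-game}(ii),
\[
\Ex[\OPT]\;\leq\;1+\Ex[Z_K]+\sum_{k=1}^K\beta^{K-k}\cdot2K^{-2}\cdot\beta^k
\;\leq\;(\gamma+o(1))\frac{\beta^K}{\ln K}.
\]
The competitive ratio is therefore at least $(2^\alpha/\gamma^2-o(1))\ln K$.

The number of points is at most $1+\Lambda t+K^K\leq\exp(CK\ln K)$, for some $C\geq1$ that depends only
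on $\alpha$ and~$\lambda$. Given a large~$n$, take $K:=\lfloor\ln n/(C\ln\ln n)\rfloor$. Then there are
at most $n$ points, and $\ln K=(1-o(1))\ln\ln n$. The theorem follows because $\lambda$ was arbitrary
and $\gamma\to1$ as $\lambda\to\infty$.
\end{proof}

\subsection{The online algorithm and its analysis}
\label{se:alg}
The algorithm has a parameter $\eps\in(0,1]$ and does not need to know~$n$. For each integer~$\ell$,
which we call a \emph{level}, define
\[
c_\ell:=(1+\eps)^\ell\qquad\text{and}\qquad\rho_\ell:=2\,c_\ell^{1/\alpha}.
\]
Thus a ball that costs at most $c_\ell$ has diameter at most~$\rho_\ell$. We also set
\[
s:=\Big\lceil\frac{5\alpha}{\eps}\ln\frac{3\alpha}{\eps}\Big\rceil\qquad\text{and}\qquad
\tau:=\frac{\eps}{s}\leq\frac{\eps^2}{5}.
\]
The choice of $s$ guarantees that
\begin{equation}\label{eq:gap}
\rho_m+\rho_{\ell+1}\leq\rho_{m+1}\qquad\text{whenever } m\geq\ell+s .
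\end{equation}
Indeed, consecutive radii have ratio $\mu:=(1+\eps)^{1/\alpha}$, and
$\mu-1\geq\ln\mu\geq\eps/(2\alpha)$. Since $s-1\geq\frac{2\alpha}{\eps}\ln\frac{2\alpha}{\eps}$, we get
$\rho_{\ell+1}/\rho_m\leq\mu^{1-s}\leq\eps/(2\alpha)\leq\mu-1$.

\paragraph{The algorithm.}
For each level $\ell$ we draw a number $\theta_\ell$ uniformly from $[0,1)$, independently of the other
levels, at the moment it is first needed. Each point $p_j$ with $j\geq1$ will receive a set
$I_\ell(j)\subseteq[0,1)$, and we say that $p_j$ is \emph{marked} at level $\ell$ if
$\theta_\ell\in I_\ell(j)$. These sets are finite unions of intervals, and $\len(\cdot)$ denotes total
length.

When $p_j$ arrives, let $w_j:=\delta_j^\alpha$ be the cost of reaching it from its nearest neighbor. The
point only takes part in the levels of its \emph{window}
\[
L_j:=\{\ell: w_j\leq c_\ell\leq(j+1)^2w_j\},
\]
and we set $I_\ell(j):=\emptyset$ for $\ell\notin L_j$. The window is a non-empty set of consecutive
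levels, and $|L_j|\leq\kappa:=1+(4\ln n)/\eps$. For $\ell\in L_j$, let
\[
H_\ell(j):=\bigcup\{I_\ell(i): 1\leq i<j\text{ and }\dist(p_i,p_j)\leq\rho_\ell\}
\qquad\text{and}\qquad u_\ell(j):=1-\len(H_\ell(j)).
\]
We say that $p_j$ is \emph{hit} at level $\ell$ if $\theta_\ell\in H_\ell(j)$, that is, if an earlier
point within distance $\rho_\ell$ is marked at level~$\ell$. So $u_\ell(j)$ is the probability that
$p_j$ is not hit at level~$\ell$. Next we compute
\[
y_j:=w_j\cdot\min_{\ell\in L_j}u_\ell(j)
\]
and, for each $\ell\in L_j$,
\[
h_\ell(j):=\min\{\tau,\,1-u_\ell(j)\}\qquad\text{and}\qquad
x_\ell(j):=\Big(h_\ell(j)+\frac{\tau}{|L_j|}\Big)\big(e^{y_j/c_\ell}-1\big).
\]
We let $I_\ell(j)$ be the leftmost part of $[0,1)\setminus H_\ell(j)$ of total length $x_\ell(j)$.
There is room for this: we have $y_j/c_\ell\leq u_\ell(j)\leq1$, and $e^t-1\leq t+t^2\leq2t$ for
$t\in[0,1]$, so $x_\ell(j)\leq4\tau u_\ell(j)\leq u_\ell(j)$. Each arrival creates at most one new
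interval endpoint per level, so a polynomial number of operations on reals suffices to maintain the
sets. Note that all sets and numbers computed so far depend only on the input, and not on the
values~$\theta_\ell$.

Finally, we update the ranges by two rules.
\begin{enumerate}
\item[(A)] If $p_j$ is not hit at any level of $L_j$, raise the range of $\nn(p_j)$ to~$\delta_j$.
\item[(B)] For each $\ell\in L_j$: if $p_j$ is marked at level $\ell$ and is not hit at any level
           $m\in L_j$ with $m\geq\ell+s$, raise the range of $p_j$ to~$\rho_{\ell+1}$.
\end{enumerate}

\paragraph{Analysis.}
A marked point need not receive a range. We first check that its neighborhood is covered
nevertheless.

\begin{lemma}\label{le:feasible}
For all values of the $\theta_\ell$ and every $j\geq1$, there is an $i<j$ with
$\dist(p_i,p_j)\leq r_j(p_i)$.
\end{lemma}
\begin{proof}
We claim that if $p_j$ is marked at level~$\ell$, then
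$\dist(p_i,p_j)+\rho_{\ell+1}\leq r_j(p_i)$ for some $i\leq j$. We use induction on~$j$. If rule~(B)
applies to~$\ell$, take $i=j$. Otherwise some $p_k$ with $k<j$ is marked at a level $m\geq\ell+s$ and
satisfies $\dist(p_k,p_j)\leq\rho_m$. Let $i\leq k$ be given by the induction hypothesis for $p_k$
and~$m$. By~\eqref{eq:gap},
\[
\dist(p_i,p_j)+\rho_{\ell+1}\leq\dist(p_i,p_k)+\rho_m+\rho_{\ell+1}
\leq\dist(p_i,p_k)+\rho_{m+1}\leq r_k(p_i)\leq r_j(p_i),
\]
which proves the claim.

Now consider any $p_j$ with $j\geq 1$. If rule~(A) applies, then $\nn(p_j)$ covers~$p_j$. Otherwise
there are a level $\ell$ and a point $p_k$ with $k<j$ that is marked at level $\ell$ and satisfies
$\dist(p_k,p_j)\leq\rho_\ell$. The claim gives an $i\leq k$ with
$\dist(p_i,p_j)\leq\dist(p_i,p_k)+\rho_\ell\leq r_k(p_i)$.
\end{proof}

The numbers $y_j$ play the role of the dual variables in the set-cover formulation of~\cite{BMU}. The
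next lemma shows that they pay for the algorithm, with a factor that does not depend on the number of
levels.

\begin{lemma}\label{le:cost}
The expected cost increase upon the arrival of $p_j$ is at most $(1+\eps)(1+3\eps)\,2^\alpha y_j$.
\end{lemma}
\begin{proof}
We drop the argument $j$ from $u_\ell(j)$, $h_\ell(j)$ and $x_\ell(j)$, and we let all sums and products
range over levels in~$L_j$. Put $S_\ell:=\sum_{m\geq\ell}h_m$ and $S:=\sum_mh_m$. Note that
$u_m\leq1-h_m\leq e^{-h_m}$, and that events at different levels are independent.

Let $\ell^*$ be a level minimizing~$u_\ell$. The expected cost of rule~(A) is at most
\begin{equation}\label{eq:ruleA}
w_j\prod_\ell u_\ell\;=\;y_j\prod_{\ell\neq\ell^*}u_\ell\;\leq\;y_j\,e^{\tau-S}\;\leq\;y_j\,e^{\eps}e^{-S}.
\end{equation}

Rule~(B) applies to level $\ell$ with probability
$x_\ell\prod_{m\geq\ell+s}u_m\leq x_\ell\,e^{-S_{\ell+s}}$. It then costs at most
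$\rho_{\ell+1}^\alpha=Dc_\ell$, where $D:=(1+\eps)2^\alpha$. From $e^t-1\leq t+t^2$ and $y_j\leq w_j$
we get
\[
c_\ell x_\ell\;\leq\;y_j\Big(h_\ell+\frac{\tau}{|L_j|}\Big)\Big(1+\frac{w_j}{c_\ell}\Big)
\;\leq\;y_j\Big(h_\ell+\frac{\tau}{|L_j|}+2\tau\,\frac{w_j}{c_\ell}\Big).
\]
Since $\sum_\ell w_j/c_\ell\leq(1+\eps)/\eps\leq2/\eps$, the last two terms in the parentheses sum to at
most $\tau+4\tau/\eps\leq\eps$ over the window. For the first term we use
$S_\ell-S_{\ell+s}\leq s\tau=\eps$ and $h_\ell\leq e^{h_\ell}-1$ to obtain
\[
\sum_\ell h_\ell\,e^{-S_{\ell+s}}\;\leq\;e^\eps\sum_\ell h_\ell\,e^{-S_\ell}
\;\leq\;e^\eps\sum_\ell\big(e^{-S_{\ell+1}}-e^{-S_\ell}\big)\;=\;e^\eps(1-e^{-S}).
\]
So the expected cost of rule~(B) is at most $Dy_j\big(e^\eps(1-e^{-S})+\eps\big)$.
Adding~\eqref{eq:ruleA} and using $D\geq1$, the total is at most
$Dy_j(e^\eps+\eps)\leq D(1+3\eps)y_j$.
\end{proof}

It remains to bound the sum of the $y_j$ over a cluster. The idea is that the probability that the
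cluster contains a marked point, at the level matching its cost, grows exponentially with this sum until
it reaches~$\tau$. After that it grows linearly, and it cannot exceed~1.

\begin{lemma}\label{le:dual}
Let $\ell$ be a level, and let $Q\subseteq\{1,\ldots,n-1\}$ be such that $w_j\leq c_\ell$ and
$\dist(p_i,p_j)\leq\rho_\ell$ for all $i,j\in Q$. Then
\[
\sum_{j\in Q}y_j\;\leq\;\Big(\ln(1+\kappa)+\frac1\tau+1\Big)\,c_\ell .
\]
\end{lemma}
\begin{proof}
Let $Q':=\{j\in Q:\ell\in L_j\}$. For $j\in Q\setminus Q'$ we have $y_j\leq w_j<c_\ell/(j+1)^2$, so
these indices together contribute less than~$c_\ell$.

For $i,j\in Q'$ with $i<j$ we have $I_\ell(i)\subseteq H_\ell(j)$, while $I_\ell(j)$ is disjoint from
$H_\ell(j)$. The sets $I_\ell(j)$ with $j\in Q'$ are thus pairwise disjoint. Hence
$\sum_{j\in Q'}x_\ell(j)\leq1$, and for each $j\in Q'$,
\[
M_j:=\sum_{i\in Q',\,i<j}x_\ell(i)\;\leq\;1-u_\ell(j).
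\]
Define $\phi(z):=\min\{\tau,z\}+\tau/\kappa$. Then $x_\ell(j)\geq\phi(M_j)\,(e^{y_j/c_\ell}-1)$.
Since $\phi(M_j+z)\leq\phi(M_j)+z$ for $z\geq0$,
\[
\int_{M_j}^{M_j+x_\ell(j)}\frac{dz}{\phi(z)}\;\geq\;\int_0^{x_\ell(j)}\frac{dz}{\phi(M_j)+z}
\;=\;\ln\Big(1+\frac{x_\ell(j)}{\phi(M_j)}\Big)\;\geq\;\frac{y_j}{c_\ell}.
\]
The intervals $[M_j,M_j+x_\ell(j))$ are disjoint subsets of $[0,1]$, and so
\[
\sum_{j\in Q'}\frac{y_j}{c_\ell}\;\leq\;\int_0^1\frac{dz}{\phi(z)}
\;\leq\;\int_0^\tau\frac{dz}{z+\tau/\kappa}+\frac1\tau\;=\;\ln(1+\kappa)+\frac1\tau .
\qedhere
\]
\end{proof}

The three lemmas together give our upper bound. The constants hidden in its statement are absolute.

\begin{theorem}\label{th:upper}
Let $\alpha>1$ and $\eps\in(0,1]$. On every input of $n\geq3$ points in any metric space, the algorithm
maintains a valid range assignment whose expected cost is at most
\[
(1+15\eps)\,2^\alpha\Big(\ln\ln n+O\Big(\frac{\alpha}{\eps^2}\ln\frac{3\alpha}{\eps}\Big)\Big)\cdot\OPT .
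\]
In particular, for $\eps=1$ it is $O(2^\alpha(\log\log n+\alpha\log2\alpha))$-competitive.
\end{theorem}
\begin{proof}
The assignment is valid by Lemma~\ref{le:feasible}. For a non-empty cluster~$Q_i$, let $\ell$ be the
lowest level with $c_\ell\geq r^*(p_i)^\alpha$. Then $c_\ell\leq(1+\eps)r^*(p_i)^\alpha$. The points of
the cluster have pairwise distances at most $2r^*(p_i)\leq\rho_\ell$, and
$w_j\leq r^*(p_i)^\alpha\leq c_\ell$ for $j\in Q_i$. So Lemma~\ref{le:dual} applies to~$Q_i$. Summing
over all clusters and using Lemma~\ref{le:cost}, the expected cost is at most
\[
(1+\eps)^2(1+3\eps)\,2^\alpha\Big(\ln(1+\kappa)+\frac s\eps+1\Big)\cdot\OPT .
\]
Finally, $(1+\eps)^2(1+3\eps)\leq1+15\eps$ and $\ln(1+\kappa)\leq\ln\ln n+\ln(6/\eps)$.
\end{proof}

Since $\eps$ can be taken arbitrarily small, Theorems~\ref{th:metric-lb} and~\ref{th:upper} match. With
the observation at the start of this section, we arrive at our main result.

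\begin{theorem}\label{th:main}
Fix $\alpha>1$, and consider online broadcast range assignment on at most $n$ points in general metric
spaces. The optimal competitive ratio is $(2^\alpha+o(1))\ln\ln n$ for randomized algorithms and
$\Theta(\log n)$ for deterministic algorithms.
\end{theorem}

\section{An algorithm for online sum-radii clustering}
In online sum-radii clustering~\cite{FK}, demand points $p_1,\ldots,p_{n-1}$ of a metric space arrive in
order, and each must be contained in a ball opened by the algorithm before the next one arrives. The
center and radius of a ball are fixed when it is opened. A ball of radius $r$ costs $f+r$, for a given
$f>0$. Our algorithm closes the gap between the randomized bounds $\Omega(\log\log n)$ and $O(\log n)$
of Fotakis and Koutris.

\begin{corollary}
There is a randomized $O(\log\log n)$-competitive algorithm for online sum-radii clustering in general
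metric spaces.
\end{corollary}
\begin{proof}
Run the algorithm of Section~\ref{se:alg} with $\alpha=\eps=1$ and with $w_j:=f$ for all~$j$. In
rule~(A) open a ball of radius~0 at~$p_j$, and in rule~(B) open a ball of radius $\rho_{\ell+1}$
at~$p_j$. Inequality~\eqref{eq:gap} and Lemmas~\ref{le:feasible}--\ref{le:dual} do not use that
$\alpha>1$ or that the points are distinct. About $w_j$ they use only that it is positive and that
rule~(A) covers $p_j$ at cost at most~$w_j$.

The proof of Lemma~\ref{le:feasible}, with $r_j(p_i)$ read as the largest radius opened at~$p_i$, thus
shows that every demand is covered in time. A ball opened by rule~(B) costs
$f+\rho_{\ell+1}\leq2\rho_{\ell+1}$, because $f\leq c_\ell$ for $\ell\in L_j$. By Lemma~\ref{le:cost}
the expected cost is therefore $O(\sum_jy_j)$. For a ball of radius $r$ in an optimal solution, apply
Lemma~\ref{le:dual} to the demands in that ball and the lowest level with $c_\ell\geq f+r$. Their values
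$y_j$ sum to $O(\log\log n)\cdot(f+r)$, and the corollary follows.
\end{proof}

\section{Concluding Remarks}
We determined the randomized competitive ratio of online broadcast range assignment in general metric
spaces up to a factor $1+o(1)$. We also found the order of growth of the deterministic and randomized
ratios in $\Reals^d$, for all fixed $d$ and~$\alpha$. The remaining questions concern constants. We do
not know the leading constant in the deterministic bound $\Theta(\log n)$, nor in the Euclidean bounds
for $\alpha<d$. In the plane with $\alpha=2$, our upper bound of~12 is still far from the deterministic
lower bound of~1.57 in~\cite{BMU}.

\end{document}
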